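\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

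\begin{document}

\begin{center}
{\Large\bf Ind-groups associated with elliptic affine Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the universal central extension of $\g\otimes R$ is the
Lie algebra of an affine ind-group, for every finite-dimensional
complex simple Lie algebra $\g$ and every finitely generated
commutative algebra $R$. For smooth $R$, a level integrates to an
algebraic extension of the elementary ind-group by $\Gm$ exactly when
it is integral on the logarithmic differentials of units. In
particular, the two extra central charges of an elliptic affine Lie
algebra may be arbitrary complex numbers.
\end{abstract}

\section{Introduction}

Affine, toroidal and Krichever--Novikov \cite{KN} Lie algebras all
come from one construction. Take a finite-dimensional complex simple
Lie algebra $\g$ and a finitely generated commutative algebra $R$, and
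form the universal central extension $\hat\g_R$ of $\g\otimes R$. By a
theorem of Kassel \cite{Kas}, its center is $\z=\Omega^1_R/dR$. The
choice
$$R=\C[t,t^{-1},u]/(u^2-t^3+2\beta t^2-t),\qquad \beta^2\ne1,$$
gives the elliptic affine Lie algebra $\hat\g_e$ (see \cite{Br},
\cite{BCF}), whose center has a basis $\bk,\bk_+,\bk_-$. Li and Sun
\cite{LS} identified the restricted modules on which $\bk$ is a scalar
and $\bk_\pm$ are zero with certain modules for a vertex
$\C((z))$-algebra. The almost-graded theory of Krichever--Novikov
algebras likewise uses only cocycles given by residues (see
\cite{Sch}). The elements $\bk_\pm$, which are the ones that record
the genus of the curve, play no part in these theories.

The present paper concerns the groups that belong to $\hat\g_R$ with
its whole center. We show that $\hat\g_R$ is always the Lie algebra of
an infinite-dimensional algebraic group, and for smooth $R$ we
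determine which values of the central elements are integral.

For an affine Lie algebra the answer is classical (see \cite{PS},
\cite{Ku}, \cite{F}). Let $G$ be the simply connected group with Lie
algebra $\g$. The loop group of $G$ has an algebraic central extension
by $\Gm$ at level $\ell$ if and only if $\ell\in\Z$. For groups of
smooth or holomorphic maps from a manifold to $G$, central extensions
were constructed in \cite{PS}, \cite{EF}, \cite{LMNS}, \cite{MN} and
\cite{LW}. These constructions are transcendental, and they impose an
integrality condition for every class in the first integral cohomology
of the manifold. On the algebraic side one has abstract groups
(\cite{St}, \cite{Kac}) and extensions by the sheaf $K_2$ (\cite{BD}),
but these are not given as unions of algebraic varieties.

In positive genus, the obvious generalization of the affine case is
false. The current group $G(R)$ is an ind-group with Lie algebra
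$\g\otimes R$, but its algebraic central extensions see only residues
(Theorem \ref{tno}). For $\hat\g_e$, the levels
$(\ell,\ell_+,\ell_-)$ of its extensions by $\Gm$ are exactly those
with
$$\ell\in2\Z,\qquad \ell_+=\ell_-=0.$$
Thus $G(R)$ leads to the same quotient of $\hat\g_e$ as in \cite{LS}.
The obstruction is a cohomology class of weight three in the sense of
mixed Hodge theory. For curves it can also be extracted from Teleman's
description \cite{T} of the homotopy type of $G(R)$, and we regard it
as background for what follows.

We get past the obstruction by changing the group. Let $E\subset G(R)$
be the union of the Zariski closures of finite products of
one-parameter root subgroups. This is an ind-group with the \emph{same}
Lie algebra as $G(R)$, and on $E$ the obstruction vanishes. Our first
main result (Theorem \ref{tlie}) is that for every finitely generated
$R$, of any dimension and with any singularities, $\hat\g_R$ is the
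Lie algebra of a central extension of $E$ by the product of a torus
and a vector group.

Our second main result (Theorem \ref{tlevel}) is the integrality
condition. Let $R$ be the coordinate ring of a smooth connected affine
variety. Then a linear form $\chi$ on $\z$ is the level of an
algebraic central extension of $E$ by $\Gm$ if and only if
$$\chi(df/f)\in\Z\quad\mbox{for every unit $f$ of $R$.}$$
This is the condition forced by the affine subalgebras, and there is
no other. For $\hat\g_e$ it reads
$$\ell\in\Z,\qquad \ell_+,\ell_-\in\C\mbox{ arbitrary.}$$
So $E$ has algebraic extensions by $\Gm$ that vary in continuous
families. At each such level, the sections of the associated line
bundle form a nonzero module for both the group and the Lie algebra.
To our knowledge both main results are new, already for $\hat\g_e$.

Several ingredients come from elsewhere. Integrating a Lie algebra
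cocycle by means of a primitive of its left-invariant two-form is a
standard method (see \cite{N}), and the relation of this form to the
Cartan three-form is familiar from loop groups (see \cite{PS},
\cite{LMNS}). Drawing Hodge-theoretic conclusions from the generic
triviality of a class is in the spirit of Bloch and Srinivas
\cite{BS}. The passage from $\Ga$ to $\Gm$ combines Steinberg's
presentation of $G$ with an idea of Roberts and Singh \cite{RS}, who
obtained invertible modules by exponentiating subintegral elements.

Section 2 sets up differential forms on ind-groups and proves the
facts about weights and exponentials that we need. Section 3 first
establishes the obstruction for $G(R)$. It then introduces $E$, proves
the two main theorems, and specializes them to elliptic affine Lie
algebras.

\section{Ind-groups and their differential forms}

In this section we fix our terminology and prove a de Rham theorem, a
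bound on weights, and a criterion for an exponential to generate an
algebraic line bundle. We end with a small example of the last one.

The ground field is $\C$. The letter $A$ denotes a finitely generated
commutative algebra, and $\Omega^k_A$ its module of K\"ahler
$k$-forms. A variety is a reduced separated scheme of finite type. The
cohomology $H^k(Z)$ of a scheme $Z$ is the singular cohomology of
$Z(\C)$, with rational coefficients unless others are shown.

\begin{de}
An \emph{ind-scheme} is a functor $A\mapsto Y(A)$ which is the union
of a sequence of affine schemes of finite type, each closed in the
next. An \emph{ind-group} is a group-valued ind-scheme. It is
\emph{integral} if the sequence can be chosen to consist of
irreducible varieties.
\end{de}

Integral ind-groups are connected affine ind-groups in the sense of
Shafarevich (see \cite[Chapter 4]{Ku}). The Lie algebra $\Lie H$ of an
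ind-group $H$ is the kernel of $H(\C[s]/(s^2))\to H(\C)$. We write
$e^{sx}$ for the point given by $x\in\Lie H$. The bracket is
characterized by
\begin{equation}\label{ebracket}
e^{sx}e^{ty}=e^{ty}e^{sx}e^{st[x,y]}\quad\mbox{in }
H(\C[s,t]/(s^2,t^2)).
\end{equation}
The letter $\fv$ denotes a vector space of at most countable
dimension. It defines an integral ind-group $A\mapsto\fv\otimes A$,
called a \emph{vector group}.

\begin{de}
Let $K$ be the product of a torus and a vector group. A \emph{central
extension} of an ind-group $H$ by $K$ is a homomorphism of ind-groups
$P\to H$ with central kernel $K$ which is a Zariski locally trivial
$K$-torsor over each closed subscheme of finite type.
\end{de}

Central extensions can be pulled back and pushed out, and one can take
their fiber products and Baer sums.

\begin{de}
A \emph{$\fv$-valued $k$-form} $\alpha$ on an ind-scheme $Y$ assigns
to each $y\in Y(A)$ an element $\alpha(y)\in\fv\otimes\Omega^k_A$,
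naturally in $A$. These forms make up a complex, whose cohomology we
denote by $H^k_{dR}(Y,\fv)$.
\end{de}

Like an algebraic group, an ind-group $H$ carries the $\Lie H$-valued
Maurer--Cartan form $\theta(h)=h^{-1}dh$, which satisfies
$d\theta=-\frac12[\theta,\theta]$.

\begin{de}
A \emph{thickening} of an affine variety $Z$ is an ind-scheme
$Y=\bigcup Y_n$ with $(Y_n)_{\rm red}=Z$ such that $Y(A)\to Y(A/I)$ is
onto for every nilpotent ideal $I$ of every $A$.
\end{de}

A smooth affine variety is a thickening of itself. The formal
completion of an affine space along $Z$ is a thickening of $Z$, and
products of thickenings are thickenings.

We shall use the following \emph{extension property}. If $Y$ and $Y'$
are thickenings and $Y_0\subset Y$ is a closed sub-ind-scheme
containing $Z=Y_{\rm red}$, then any morphism $Y_0\to Y'$ extends to
$Y$. Indeed, an extension to $Y_n$ glues with the given morphism on
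the scheme-theoretic union $Y_n\cup(Y_0\cap Y_{n+1})$, and this union
is cut out in $Y_{n+1}$ by a nilpotent ideal.

\begin{prop}\label{pdr}
For a thickening $Y$ of $Z$ there is an isomorphism
$$H^k_{dR}(Y,\fv)\cong\fv\otimes H^k(Z,\C).$$
It is natural for morphisms of thickenings, and it respects products
when $\fv=\C$.
\end{prop}

\begin{proof}
First let $\fv=\C$. For formal completions of affine spaces and
morphisms induced by polynomial maps, this is Hartshorne's comparison
theorem \cite[IV.1.1]{H}. In general, any morphism $Z\to Z'$ extends
to given thickenings $Y\to Y'$. Two extensions are the ends of a
morphism $Y\times\A^1\to Y'$, by the extension property applied to
$(Y\times\{0,1\})\cup(Z\times\A^1)$. Integration from $0$ to $1$ shows
that they induce the same map on cohomology. Hence all thickenings of
$Z$ have canonically the same cohomology, and the assertion follows.

Now let $\fv$ have a countably infinite basis. Topologize the scalar
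forms by the kernels of restriction to the $Y_n$. A $\fv$-valued form
is then a sequence of scalar forms tending to zero. Let $N$ be the
space of closed $k$-forms, and let $N_0$ be a finite-dimensional
complement to the exact forms. Let $M$ be the direct sum of the space
of $(k-1)$-forms and the discrete space $N_0$. It suffices to show
that the continuous surjection
$$f:M\to N,\qquad(\alpha,\nu)\mapsto d\alpha+\nu$$
is open. For then null sequences lift to null sequences, and a null
sequence in $N_0$ is eventually zero.

Both spaces are complete and metrizable, and $M$ has a decreasing
basis of open subspaces $M_n$ of countable codimension. The closure
$N_n$ of $f(M_n)$, for $n\ge1$, has countable codimension in $N$. By
Baire's theorem, the sum of $N_n$ and some finite-dimensional subspace
is open, so $N_n$ itself is open. Therefore $N_n=f(M_n)+N_{n+1}$.
Iterating and using the completeness of $M$, we get $N_n=f(M_n)$.
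\end{proof}

We recall some facts from \cite{D}. The group $H^k(Z)$ carries a mixed
Hodge structure with weights between $0$ and $2k$. It is functorial
and compatible with the K\"unneth formula, and morphisms are strict
for the weight filtration $W$. A resolution of singularities
$Z^{(0)}\to Z$ extends to a proper hypercovering by smooth varieties
$Z^{(p)}$, and there is a spectral sequence of mixed Hodge structures
\begin{equation}\label{ess}
E_1^{p,q}=H^q(Z^{(p)})\Longrightarrow H^{p+q}(Z).
\end{equation}
Suppose that $X$ is smooth and that $\bar X$ is a smooth projective
compactification whose boundary has normal crossings. Then
$W_1H^1(X)=H^1(\bar X)$. The residues along the boundary components
embed $H^1(X)/W_1$ in a sum of copies of $\Q(-1)$. The space
$F^1H^1(X,\C)$ consists of the classes of one-forms with logarithmic
poles along the boundary.

\begin{lem}\label{lweight}
Let $T\to Z$ be a dominant morphism of irreducible varieties. Then the
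kernel of $H^2(Z)\to H^2(T)$ lies in $W_2H^2(Z)$.
\end{lem}

\begin{proof}
A closed point of the generic fiber gives a subvariety of $T$ which is
finite \'etale over a smooth dense open set $U\subset Z$. By transfer,
a class that vanishes on $T$ vanishes on $U$. Choose a resolution
$Z^{(0)}\to Z$ which is an isomorphism over $U$. The kernel of
$H^2(Z^{(0)})\to H^2(U)$ is spanned by divisor classes, so it has
weight $2$. By (\ref{ess}), the kernel of $H^2(Z)\to H^2(Z^{(0)})$ is
built from subquotients of $H^1(Z^{(1)})$ and $H^0(Z^{(2)})$, so it
has weights at most $2$.
\end{proof}

Let $X=\Spec R$ be an affine scheme of finite type. A \emph{branch} of
$X$ is a morphism $C\to X$ from a smooth affine curve, together with a
puncture of $C$. A small circle about the puncture gives a loop in
$X$. Set
\begin{equation}
\Lambda=H^1(X)\cap F^1H^1(X,\C).
\end{equation}
This is the sum of all sub-Hodge structures of $H^1(X)$ isomorphic to
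$\Q(-1)$.

\begin{lem}\label{lh1}
The quotient $H^1(X)/W_1$ is of type $(1,1)$, and each nonzero element
of $\Lambda$ has a nonzero period on the loop of some branch. If $X$
is smooth and connected, then $\Lambda\cap H^1(X,\Z)$ consists of the
classes of $\frac1{2\pi i}\,df/f$ for $f\in R^\times$.
\end{lem}

\begin{proof}
Let $X^{(0)}$ be a resolution of $X_{\rm red}$. By (\ref{ess}) the
kernel of $H^1(X)\to H^1(X^{(0)})$ has weight $0$. So $H^1(X)/W_1$
embeds in $H^1(X^{(0)})/W_1$. The latter is of type $(1,1)$ and is
detected by the loops of curves transversal to the boundary. Since
$\Lambda\cap W_1=0$, the first assertion follows.

If $X$ is smooth, an integral class in $\Lambda$ is represented by a
logarithmic form $\nu$ with integer periods. Then
$f=\exp(2\pi i\int\nu)$ is single-valued, nowhere zero on $X$, and
meromorphic on $\bar X$. Hence $f\in R^\times$. Conversely,
$\frac1{2\pi i}\,df/f$ is logarithmic and has integer periods.
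\end{proof}

The rest of this section compares holomorphic and regular functions.
We use that analytification of coherent sheaves is exact and commutes
with finite direct images, and that analytic local rings are
faithfully flat over algebraic ones (see \cite[XII]{SGA}).

\begin{lem}\label{lregular}
Let $T\to Z$ be a dominant morphism of irreducible varieties. A
holomorphic function $h$ on $Z$ whose pullback to $T$ is regular is
itself regular.
\end{lem}

\begin{proof}
The image of $T$ in $Z\times\A^1$ is an irreducible constructible
subset of the graph of $h$. Its closure is therefore birational to
$Z$. So locally $a=bh$ with $a,b$ regular and $b\ne0$. By faithful
flatness, $b$ divides $a$ in each algebraic local ring.
\end{proof}

The next result is a variant of the exponential map of \cite{RS}. We
give a direct proof of the form that we need.

\begin{prop}\label{pexp}
Let $Z'\to Z$ be a finite surjective morphism of irreducible affine
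varieties, and let $b$ be a regular function on $Z'$. Suppose that the
differences $b(y)-b(y')$, for $y,y'$ in a common fiber, form a
countable set. Then $Z$ is covered by Zariski open sets $U$, each
carrying a nowhere vanishing holomorphic function $h$ such that $he^b$
is regular on the preimage of $U$.
\end{prop}

\begin{proof}
Let $A\subset B$ be the coordinate rings. By primary decomposition,
$A$ is the intersection of finitely many $A$-submodules $N_j$ of $B$
such that $B/N_j$ has a single associated prime $\fp_j$. Choose $r$
with $\fp_j^rB\subset N_j$ for all $j$.

Fix $j$. There is $s_j\in A\setminus\fp_j$ such that the reduced
preimage of $V(\fp_j)\cap\{s_j\ne0\}$ is finite \'etale over this set.
The mean value of $b$ on the fibers is a regular function there, and
we lift it to $a_j\in A[1/s_j]$. On the preimage, $b-a_j$ takes only
countably many values, hence finitely many. By the Nullstellensatz
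there is a nonzero polynomial $q_j\in\C[x]$ with
$$q_j(b-a_j)\in\fp_j^rB[1/s_j].$$
Choose a polynomial $p_j$ such that $(e^{-x}-p_j(x))/q_j(x)$ is
entire. Set $b_j=s_j^np_j(b-a_j)$, with $n$ so large that $b_j\in B$.
Now define the $A$-module
$$L=\{f\in B\mid fb_j\in N_j\mbox{ for all }j\}.$$

We claim that $L^{\rm an}=\cO_Z^{\rm an}e^b$ inside $B^{\rm an}$. Let
$f$ be a local section of $B^{\rm an}$. Where $s_j\ne0$, we have
$$fe^{-b}\equiv s_j^{-n}e^{-a_j}fb_j\pmod{\fp_j^rB^{\rm an}},$$
and $s_j^{-n}e^{-a_j}$ is a unit of $\cO_Z^{\rm an}$. So on this open
set, $fe^{-b}\in N_j^{\rm an}$ if and only if
$fb_j\in N_j^{\rm an}$. A section of $(B/N_j)^{\rm an}$ which vanishes
on this open set is locally killed by a power of $s_j$. It is then
zero, because $s_j$ acts injectively on $B/N_j$. Hence the equivalence
holds everywhere. Since $\bigcap N_j^{\rm an}=\cO_Z^{\rm an}$, the
claim follows.

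Thus $L^{\rm an}$ is free of rank one, and so $L$ is invertible. A
generator of $L$ over a Zariski open set has the form $he^b$, with $h$
holomorphic and nowhere zero.
\end{proof}

\begin{example}
Take $A=\C[x^2,x^3]$, $B=\C[x]$ and $b=\ell x$ with $\ell\in\C$. The
function $h=(1+\ell x)e^{-\ell x}$ has no linear term, so it is
holomorphic on the cuspidal cubic. Near the cusp, $L$ is generated by
$he^b=1+\ell x$. As $\ell$ varies we obtain all line bundles on this
curve. The continuous families of levels in Section 3 arise in the
same way.
\end{example}

\section{Central extensions associated with elliptic affine Lie algebras}

In this section we study the integration of $\hat\g_R$ for a general
finitely generated algebra $R$. We first find the obstruction on the
full current group. We then construct central extensions of the
elementary ind-group and determine their levels. The elliptic case is
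read off at the end.

Let $\g$ be a finite-dimensional simple Lie algebra, with invariant
form $\la\cdot,\cdot\ra$ normalized so that long roots have squared
length $2$. Let $G$ be the simply connected group with Lie algebra
$\g$, and write $x_\alpha(s)=\exp(se_\alpha)$ for its root elements.
Fix a finitely generated commutative algebra $R$, and set $X=\Spec R$
and $\z=\Omega^1_R/dR$. By \cite{Kas}, the universal central extension
of $\g\otimes R$ is $\hat\g_R=(\g\otimes R)\oplus\z$, with cocycle
\begin{equation}
\gamma(a\otimes f,b\otimes h)=\la a,b\ra\,h\,df.
\end{equation}
The \emph{current group} is the ind-group
$$\Gamma(A)=G(R\otimes A).$$
It is an ind-scheme because $G$ is affine and $R$ has countable
dimension. Its Lie algebra is $\g\otimes R$.

\begin{de}
A central extension of $\g\otimes R$ receives a unique homomorphism
from $\hat\g_R$ over $\g\otimes R$. The restriction of this
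homomorphism to $\z$ is the \emph{level} of the extension. The level
of a central extension of an ind-group with Lie algebra $\g\otimes R$
is the level of its Lie algebra.
\end{de}

We identify $\Lie\Gm$ with $\C$ in the usual way, so that the level of
an extension by $\Gm$ is a linear form on $\z$. Levels add under Baer
sums.

Each branch of $X$ gives a homomorphism $R\to\C((t))$, and hence a
linear form $\Res$ on $\z$, which we call a \emph{residue}. The loop
group $A\mapsto G(A((t)))$ has a central extension by $\Gm$ whose Lie
algebra has the cocycle $\la a,b\ra\Res(h\,df)$ (see \cite{F},
\cite[Chapter 13]{Ku}). Pulling it back, we have:

\begin{prop}\label{pres}
Every integer combination of residues is the level of a central
extension of $\Gamma$ by $\Gm$.
\end{prop}

We next introduce some $\z$-valued forms. On $R\otimes A$, write $d_R$
for the differential of $R$ and $d$ for that of $A$. Elements of
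$\Omega^1_R$ are treated as coefficients, so $d_R$ commutes with $d$.
For $g\in\Gamma(A)$ put
$$\xi_g=g^{-1}d_Rg,\quad\zeta_g=g^{-1}dg,\quad
\xi'_g=(d_Rg)g^{-1},\quad\zeta'_g=(dg)g^{-1}.$$
Reducing coefficients modulo $dR$, define
\begin{equation}
\omega(g)=\tfrac12\la d_R\zeta_g,\zeta_g\ra,\qquad
\kappa(g)=\la\xi_g,\zeta_g\ra,\qquad
\rho(g,h)=\la\xi'_h,\zeta_g\ra.
\end{equation}
Here $\omega=\frac12\gamma(\zeta,\zeta)$ is the left-invariant
two-form of the cocycle $\gamma$, so it is closed.

\begin{lem}
For $g,h,k\in\Gamma(A)$ we have
\begin{align}
\omega(g)&=\tfrac12d\kappa(g)-\tfrac14\la\xi_g,[\zeta_g,\zeta_g]\ra,
\label{e1}\\
\omega(gh)&=\omega(g)+\omega(h)+d\rho(g,h),\label{e2}\\
\rho(g,h)+\rho(gh,k)&=\rho(h,k)+\rho(g,hk),\label{e3}\\
\kappa(gh)&=\kappa(g)+\kappa(h)+\rho(g,h)+\la\xi_g,\zeta'_h\ra.
\label{e4}
\end{align}
\end{lem}

\begin{proof}
Differentiating the definitions gives
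$$d\zeta=-\tfrac12[\zeta,\zeta],\qquad d\xi=d_R\zeta+[\xi,\zeta],
\qquad d\xi'=d_R\zeta'-[\xi',\zeta'].$$
The first two imply
$d\kappa=2\omega+\frac12\la\xi,[\zeta,\zeta]\ra$, which is (\ref{e1}).
Identities (\ref{e3}) and (\ref{e4}) follow from
$$\zeta_{gh}=h^{-1}(\zeta_g+\zeta'_h)h,\quad
\xi_{gh}=h^{-1}(\xi_g+\xi'_h)h,\quad
\xi'_{hk}=\xi'_h+h\xi'_kh^{-1}.$$
For (\ref{e2}), put $\nu=\zeta_g+\zeta'_h$. Then
$2\omega(gh)=\la d_R\nu,\nu\ra-\la\xi'_h,[\nu,\nu]\ra$, and the case
$g=1$ gives $2\omega(h)$. Modulo $dR$ we have
$\la d_R\zeta_g,\zeta'_h\ra=\la d_R\zeta'_h,\zeta_g\ra$. Hence
$$\omega(gh)-\omega(g)-\omega(h)=\la d_R\zeta'_h,\zeta_g\ra
-\la\xi'_h,[\zeta'_h,\zeta_g]\ra
-\tfrac12\la\xi'_h,[\zeta_g,\zeta_g]\ra,$$
which equals $d\la\xi'_h,\zeta_g\ra$.
\end{proof}

Let $H\to\Gamma$ be a homomorphism of ind-groups which induces a
central extension of Lie algebras, of level $\phi$. Let $\lambda$ be a
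linear form on the kernel of this extension. Extend it to $\Lie H$ by
zero on the image of the subspace $\g\otimes R$ of $\hat\g_R$. The
Maurer--Cartan equation gives
\begin{equation}\label{emc}
d\lambda(\theta)=-\chi(\omega)\quad\mbox{on }H,\qquad
\mbox{where }\chi=\lambda\circ\phi.
\end{equation}
So we need the cohomology class of $\omega$.

Let $\eta=\frac1{12}\la\theta,[\theta,\theta]\ra$ be the Cartan form
on $G$. Its class is $-4\pi^2\epsilon$ for a generator $\epsilon$ of
$H^3(G,\Z)$ (see \cite[\S4.4]{PS}). As a Hodge structure,
$H^3(G)=\Q(-2)$. Indeed, it restricts isomorphically to a root
subgroup $SL_2$, which is an affine line bundle over
$\A^2\setminus\{0\}$. A morphism from a variety $Z$ to $\Gamma$ is a
morphism $X\times Z\to G$. We denote by
$$c_Z\in H^1(X)\otimes H^2(Z)$$
the indicated K\"unneth component of the pullback of $\epsilon$. For
$\sigma\in H_2(Z,\Z)$, the contraction $c_Z(\sigma)$ lies in
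$H^1(X,\Z)$.

Embed $X$ in an affine space, and let $\hat X$ be the formal
completion along $X$. Proposition \ref{pdr} and restriction of
one-forms from $\hat X$ to $X$ give a map
$$\iota:H^1(X,\C)\to\z.$$
For each branch, $\Res\circ\,\iota$ is $\frac1{2\pi i}$ times the
period on its loop. When $X$ is smooth, $\iota$ is the inclusion of
closed forms modulo exact forms, and we omit it from the notation.

For a closed subvariety $Z$ of $\Gamma$, let $\hat Z(A)$ be the set of
$g\in\Gamma(A)$ whose image in $\Gamma(A_{\rm red})$ is a point of
$Z$. Since $G$ is smooth, $\hat Z$ is a thickening of $Z$.

\begin{prop}\label{pclass}
Let $Y$ be a thickening of $Z$ with a morphism $Y\to\Gamma$. Then the
class of $\omega$ in $H^2_{dR}(Y,\z)$ is
$4\pi^2(\iota\otimes1)c_Z$. Furthermore, let $P$ be a central
extension of $\Gamma$ by $\Gm$ of level $\chi$. For a closed
subvariety $Z\subset\Gamma$ and $\sigma\in H_2(Z,\Z)$, the first Chern
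class satisfies
\begin{equation}\label{echern}
c_1(P|_Z)(\sigma)=\pm\chi\bigl(2\pi i\,\iota(c_Z(\sigma))\bigr).
\end{equation}
\end{prop}

\begin{proof}
Extend $X\times Y\to G$ to $\hat X\times Y\to G$. By Proposition
\ref{pdr} and the K\"unneth formula, the pullback of $\eta$ has the
form $\sum a_j\wedge b_j+d\nu$, where the $a_j$ and $b_j$ are closed
homogeneous forms on $\hat X$ and $Y$. Given a point of $Y(A)$ with
image $g\in\Gamma(A)$, evaluate this identity in
$\Omega^3_{R\otimes A}$. Take the component in
$\Omega^1_R\otimes\Omega^2_A$ and reduce modulo $dR$. We obtain
$$\tfrac14\la\xi_g,[\zeta_g,\zeta_g]\ra
=\sum_{\deg a_j=1}\iota([a_j])\otimes b_j-d\nu^{1,1},$$
where $\nu^{1,1}$ is a $\z$-valued one-form on $Y$. The first
assertion now follows from (\ref{e1}).

By (\ref{emc}), the line bundle of $P$ on $\hat Z$ has a connection
with curvature $\pm\chi(\omega)$. Generators of an invertible module
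and splittings of surjections onto it lift along nilpotent ideals. So
this line bundle is pulled back from the tautological bundle on the
smooth affine variety of rank one idempotent matrices of some size.
The curvatures of two connections differ by an exact form. Hence the
Chern--Weil formula on that variety and the naturality in Proposition
\ref{pdr} give $[\chi(\omega)]=\pm2\pi i\,c_1(P|_Z)$. This proves
(\ref{echern}).
\end{proof}

The following theorem shows that $\Gamma$ is the wrong group for
$\hat\g_R$ in positive genus. Its hypothesis on $G$ always holds when
$X$ is a curve.

\begin{thm}\label{tno}
Let $X$ be smooth and connected of dimension $n-1\ge1$, and suppose
that there is a nontrivial homomorphism $SL_n\to G$. Let $H\to\Gamma$
be a homomorphism of ind-groups which is onto on complex points and
induces a central extension of Lie algebras. Then the level of this
extension vanishes on $H^1(\bar X,\C)\subset\z$.

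Furthermore, if $X$ is a curve, the levels of the central extensions
of $\Gamma$ by $\Gm$ are exactly the integer combinations of the
residues at the punctures.
\end{thm}

\begin{proof}
Suppose the first assertion fails. Then in (\ref{emc}) we can choose
$\chi$ to be nonzero on $H^1(\bar X,\C)$. Let $J$ be the Picard
variety of $\bar X$ and let $\mathcal P$ be a Poincar\'e bundle on
$\bar X\times J$. The component of $c_1(\mathcal P)$ in
$H^1(\bar X)\otimes H^1(J)$ is a perfect pairing. Applying $\chi$ to
it therefore gives a nonzero class $a\in H^1(J,\C)$.

Over the function field of $J$, the bundle $\mathcal P$ on the
$(n-1)$-dimensional affine variety $X$ is generated by $n$ sections.
So for some dense affine open set $U\subset J$, it is the image of an
idempotent $n\times n$ matrix $p$ on $X\times U$. Put $S=U\times\Gm$,
with coordinate $w$ on $\Gm$. The matrix
\begin{equation}\label{efamily}
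(wp+1-p)\diag(w^{-1},1,\dots,1)
\end{equation}
defines a morphism $X\times S\to SL_n\to G$, that is, $S\to\Gamma$.

This morphism factors through $Q\times\Gm$, where $Q$ is the variety
of rank one idempotents. Since $Q$ has the homotopy type of
$\mathbb P^{n-1}$, the space $H^3(Q\times\Gm,\C)$ is spanned by the
product of the tautological Chern class with $[dw/w]$. For Hermitian
$p$ in the upper left $2\times2$ block and $|w|=1$, formula
(\ref{efamily}) is a map $S^2\times S^1\to SU(2)$. It is a
homeomorphism over the complement of the identity, so it has degree
$\pm1$. Also $\epsilon$ has nonzero pullback to $SL_n$. Thus the
pullback of $\epsilon$ to $X\times S$ is a nonzero multiple of
$c_1(\mathcal P)\cup[dw/w]$.

By Proposition \ref{pclass}, the class of $\chi(\omega)$ on $S$ is a
nonzero multiple of $a\cup[dw/w]$. It is a nonzero element of the
complexification of $H^1(J)\otimes H^1(\Gm)\subset H^2(S)$, which is
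pure of weight $3$. So it does not lie in $W_2$.

On the other hand, $H$ is a countable union of schemes of finite type,
$H(\C)\to\Gamma(\C)$ is onto, and $\C$ is uncountable. Hence some
smooth irreducible affine variety $T$ in $H\times_\Gamma S$ dominates
$S$. By (\ref{emc}), $\chi(\omega)$ is exact on $T$. This contradicts
Lemma \ref{lweight}.

Now let $X$ be a curve, so that $\z=H^1(X,\C)$, and let $\chi$ be the
level of an extension by $\Gm$. Teleman \cite{T} proved that $G(R)$,
with the direct limit topology, is homotopy equivalent by inclusion to
the space of smooth maps $X\to G$. The second homotopy group of that
space is $H^1(X,\pi_3(G))=H^1(X,\Z)$. So every integral class is
$c_Z(\sigma)$ for a sphere $\sigma$ in some $Z\subset\Gamma$. By
(\ref{echern}), $\chi$ is $\frac1{2\pi i}$ times integration over an
integral cycle. By the first assertion this cycle bounds in $\bar X$,
so it is homologous to an integer combination of loops about the
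punctures. The converse is Proposition \ref{pres}.
\end{proof}

We now introduce the group that replaces $\Gamma$. Let $R$ again be
arbitrary. Fix a basis of $R$, and a sequence
$(\alpha_i,f_i)_{i\ge1}$ in which every pair consisting of a root and
a basis element occurs infinitely often. Define
$$\pi_m:\A^m\to\Gamma,\qquad
\pi_m(s)=x_{\alpha_1}(s_1f_1)\cdots x_{\alpha_m}(s_mf_m).$$

\begin{de}
Let $Z_m$ be the closure of the image of $\pi_m$, with its reduced
structure. The \emph{elementary ind-group} is $E=\bigcup_mZ_m$.
\end{de}

For $m'$ large, $\pi_m(s)\pi_m(s')$ and $\pi_m(s)^{-1}$ are values of
$\pi_{m'}$ at points depending linearly on $s,s'$. Hence $E$ is an
integral ind-group, and it does not depend on the choices. Its Lie
algebra is a subalgebra of $\g\otimes R$ containing all
$e_\alpha\otimes f$. Therefore
$$\Lie E=\g\otimes R.$$

\begin{prop}\label{ptate}
For every $m$ we have $c_{Z_m}\in\Lambda\otimes H^2(Z_m)$.
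\end{prop}

\begin{proof}
Since $H^3(G)=\Q(-2)$, the class $c_{Z_m}$ is a morphism of mixed
Hodge structures
$$H_1(X)(-2)\to H^2(Z_m).$$
The source has weights at least $2$, and its weight $2$ part is of
type $(1,1)$ by Lemma \ref{lh1}. The target has weights at most $2$,
by Lemma \ref{lweight} applied to $\A^m\to Z_m$. By strictness the
image $M$ is pure of type $(1,1)$. The transpose
$H_2(Z_m)(-2)\to H^1(X)$ factors through $M^*(-2)$, which is again of
type $(1,1)$. Its image therefore lies in $\Lambda$.
\end{proof}

\begin{prop}\label{pvector}
Let $\phi:\z\to\fv$ be a linear map that vanishes on $\iota(\Lambda)$.
Then $\tilde E=E\times\fv$ has the structure of a central extension of
$E$ by $\fv$ of level $\phi$. Moreover, let $z$ be the projection to
$\fv$. There is a $\fv$-valued one-form $\alpha$ on $E$ such that
$\vartheta=dz-\alpha$ satisfies
\begin{equation}\label{etheta}
\vartheta(\tilde g\tilde h)
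=\vartheta(\tilde g)+\vartheta(\tilde h)-\phi\rho(g,h)
\end{equation}
for all points $\tilde g,\tilde h\in\tilde E(A)$ with images $g,h$.
\end{prop}

\begin{proof}
We first find a primitive of $\phi\omega$ on the subgroup
$\hat E=\bigcup\hat Z_m$ of $\Gamma$. By Propositions \ref{pclass} and
\ref{ptate}, $\phi\omega$ is exact on each $\hat Z_m$. Its primitives
modulo exact forms are a torsor under $\fv\otimes H^1(Z_m,\C)$. These
groups satisfy the Mittag-Leffler condition, since each $H^1(Z_m,\C)$
is finite-dimensional. So we can choose primitives $\alpha_m$ on
$\hat Z_m$ such that $\alpha_{m+1}-\alpha_m$ is exact on $\hat Z_m$.

Write $\hat E$ as an increasing union of closed subschemes
$Y_m\subset\hat Z_m$ of finite type. Every $\fv$-valued function on
$Y_m$ extends to $\Gamma$. Changing $\alpha_2,\alpha_3,\dots$
successively by exact forms, we may thus assume that
$\alpha_{m+1}=\alpha_m$ on $Y_m$. The restrictions $\alpha_m|_{Y_m}$
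then define a form $\alpha$ on $\hat E$ with $d\alpha=\phi\omega$.

By (\ref{e2}), the one-form
$$\alpha(gh)-\alpha(g)-\alpha(h)-\phi\rho(g,h)$$
on $\hat E\times\hat E$ is closed. It vanishes when $g=1$ and when
$h=1$. Since $H^1(Z_m\times Z_m)=H^1(Z_m)\oplus H^1(Z_m)$, Proposition
\ref{pdr} shows that on $\hat Z_m\times\hat Z_m$ it has a unique
primitive vanishing at $(1,1)$. These primitives glue to a function
$c(g,h)$ with $c(g,1)=c(1,h)=0$. By (\ref{e3}), the function
$$c(g,h)+c(gh,k)-c(h,k)-c(g,hk)$$
has zero differential. It vanishes at $(1,1,1)$, so it is zero. Thus
$$(g,z)(h,z')=(gh,\,z+z'+c(g,h))$$
makes $E\times\fv$ a central extension of $E$, and (\ref{etheta})
holds by the definition of $c$.

It remains to compute the level. Define a linear map
$\lambda:\Lie\tilde E\to\fv$ by $\vartheta(e^{sx})=\lambda(x)\,ds$. It
is the identity on $\fv$. Over $\C[s,t]/(s^2,t^2)$ we have
$s\,ds=t\,dt=0$ and
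$$\rho(e^{sx},e^{ty})=-\gamma(x,y)\,t\,ds,\qquad
\rho(e^{ty},e^{sx})=\gamma(x,y)\,s\,dt,$$
where $x,y$ also denote their images in $\g\otimes R$. Apply
$\vartheta$ to both sides of (\ref{ebracket}) and use (\ref{etheta}).
The coefficient of $t\,ds$ gives $\lambda([x,y])=\phi\gamma(x,y)$.
Hence the level is $\phi$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{tlie}
For every finitely generated commutative algebra $R$, the universal
central extension $\hat\g_R$ is the Lie algebra of an integral
ind-group. This group may be taken to be a central extension of $E$ by
the product of $\Gm^k$ and a vector group, where $k=\dim\Lambda$.
\end{thm}

\begin{proof}
By Lemma \ref{lh1} there are residues $r_1,\dots,r_k$ such that the
$r_j\circ\iota$ form a basis of the dual of
$\Lambda_\C=\Lambda\otimes\C$. Let $\phi$ be the projection of $\z$
onto $\fv=\z/\iota(\Lambda_\C)$. Then
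$$(r_1,\dots,r_k,\phi):\z\to\C^k\oplus\fv$$
is an isomorphism. Restrict to $E$ the extensions of levels $r_j$ from
Proposition \ref{pres}, and take their fiber product with the
extension of level $\phi$ from Proposition \ref{pvector}. The result
is integral. Its level is the above isomorphism, so its Lie algebra is
$\hat\g_R$.
\end{proof}

\begin{rem}
Suppose that the hypotheses of Theorem \ref{tno} hold and
$H^1(\bar X)\ne0$. The two theorems together show that
$E(\C)\ne G(R)$, although the Lie algebras agree. For $G=SL_n$ and a
curve of positive genus, this is in keeping with the known
nonvanishing of $SK_1(R)$.
\end{rem}

From now on $X$ is smooth and connected. Our next goal is to replace
$\Ga$ by $\Gm$ in Proposition \ref{pvector}. The cocycle $e^{c(g,h)}$
is not algebraic, so we must find a new algebraic structure on the
holomorphic extension that it defines. The essential estimate is the
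following.

\begin{lem}\label{lpole}
Let $C$ be a smooth connected affine curve, let $p\in C$, and let
$A=\cO(C\setminus\{p\})$. Let $x_1,\dots,x_m\in G(R\otimes A)$ be root
elements whose product $g$ lies in $G(R\otimes\cO(C))$. Then
$$\sum_{i=2}^m\rho(x_1\cdots x_{i-1},x_i)\in\z\otimes\Omega^1_A$$
has at most a simple pole at $p$.
\end{lem}

\begin{proof}
Let $F$ be the function field of $X\times C$, with total differential
$D$. The formula
$$\mu(h,k)=\la h^{-1}Dh,(Dk)k^{-1}\ra\in\Omega^2_F$$
defines a two-cocycle on $G(F)$, by the same computation as for
(\ref{e3}). Let $G(F)\times\Omega^2_F$ be the corresponding central
extension, and write $\hat h=(h,0)$. Let $N$ be the subgroup generated
by the $\hat x_\alpha(a)$ for $a\in F$. We claim that
$N\cap\Omega^2_F$ lies in the span of the forms
$\frac{Da}a\wedge\frac{Db}b$.

Put $w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a)$ and
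$h_\alpha(a)=w_\alpha(a)w_\alpha(-1)$. By Steinberg's theorem
\cite[\S6]{St}, $G(F)$ is generated by the $x_\alpha(a)$ subject to
additivity in $a$, the commutator relations for nonopposite roots, and
$$w_\alpha(a)x_\alpha(b)=x_{-\alpha}(-a^{-2}b)w_\alpha(a),\qquad
h_\alpha(a)h_\alpha(b)=h_\alpha(ab).$$
So $N\cap\Omega^2_F$ is generated by the central elements by which
these relations fail in $N$. Each relation of the first two kinds
takes place in a maximal unipotent subgroup defined over $\C$, on
which $\mu$ vanishes. The words defining $w_\alpha(a)$ and
$h_\alpha(a)$ evaluate to $\hat w_\alpha(a)$ and $\hat h_\alpha(a)$,
because a two-form in the single variable $a$ is zero. The logarithmic
derivatives of $w_\alpha(a)$ take values in the Cartan subalgebra,
which is orthogonal to $e_{\pm\alpha}$. So the third relation also
holds in $N$. The last relation fails by
$$\mu(h_\alpha(a),h_\alpha(b))
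=\la\alpha^\vee,\alpha^\vee\ra\,\frac{Da}a\wedge\frac{Db}b.$$
This proves the claim.

We have $\hat x_1\cdots\hat x_m=(g,\Theta)$, where
$\Theta=\sum_i\mu(x_1\cdots x_{i-1},x_i)$. Let $O\subset F$ be the
local ring of the divisor $X\times\{p\}$. It is a discrete valuation
ring, so $G(O)$ is generated by its root elements \cite[\S8]{St}.
Since $g\in G(O)$, the group $N$ contains an element $(g,\Theta')$
with $\Theta'\in\Omega^2_O$. The claim applies to $\Theta-\Theta'$,
and shows that $\Theta$ has at most a simple pole along the divisor.
As $X$ is smooth, the component of $\Theta$ in
$\Omega^1_R\otimes\Omega^1_A$ then has at most a simple pole at $p$.

By (\ref{e4}), the corresponding component of $\mu(h,k)$ is, modulo
$dR$,
$$\la\xi_h,\zeta'_k\ra-\la\xi'_k,\zeta_h\ra
=\kappa(hk)-\kappa(h)-\kappa(k)-2\rho(h,k).$$
Since $\kappa$ vanishes on root elements, the component of $\Theta$ is
$$\kappa(g)-2\sum_i\rho(x_1\cdots x_{i-1},x_i).$$
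The form $\kappa(g)$ is regular at $p$, and the lemma follows.
\end{proof}

\begin{prop}\label{pmult}
Let $\chi$ be a linear form on $\z$ with $\chi(df/f)=0$ for all
$f\in R^\times$. Then $\chi$ is the level of a central extension of
$E$ by $\Gm$.
\end{prop}

\begin{proof}
By Lemma \ref{lh1}, $\chi$ vanishes on $\Lambda$. Let
$\tilde E=E\times\Ga$ and $\vartheta=dz-\alpha$ be given by
Proposition \ref{pvector}. Each curve $s\mapsto x_{\alpha_i}(sf_i)$
has a unique lift $\tilde x_i:\A^1\to\tilde E$ through the identity on
which $\vartheta$ vanishes. It is obtained by integrating a polynomial
one-form. Since $\rho$ vanishes on pairs from one root subgroup,
(\ref{etheta}) gives $\tilde x_i(s)^{-1}=\tilde x_i(-s)$. Put
$$\tilde\pi_m(s)=\tilde x_1(s_1)\cdots\tilde x_m(s_m)
=(\pi_m(s),\Phi_m(s)).$$
Writing $x_i=x_{\alpha_i}(s_if_i)$, we get from (\ref{etheta})
\begin{equation}\label{ephi}
d\Phi_m=\alpha(\pi_m)-\sum_i\chi\rho(x_1\cdots x_{i-1},x_i).
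\end{equation}
Let $Z'_m$ be the closure of the image of $\tilde\pi_m$ in
$Z_m\times\A^1$.

We show that $Z'_m\to Z_m$ is finite. Otherwise the closure of $Z'_m$
in $Z_m\times\mathbb P^1$ contains a point $(y,\infty)$. There are
then a smooth connected affine curve $C$, a point $p\in C$, and a
morphism $C\setminus\{p\}\to\A^m$ along which $\pi_m$ extends over $p$
while $\Phi_m$ has a pole at $p$. Thus $d\Phi_m$ has a pole of order
at least two. This contradicts (\ref{ephi}) and Lemma \ref{lpole}.

Just as for the $Z_m$, the union of the sets $Z'_m(\C)$ is a group. By
finiteness it meets the central subgroup $\C$ in a countable set. Two
points in a fiber of $Z'_m\to Z_m$ differ by an element of this set.
So Proposition \ref{pexp} applies to the function $z$ on $Z'_m$. We
obtain a Zariski open cover of $Z_m$ by sets $U$, with nowhere
vanishing holomorphic functions $h_U$, such that
\begin{equation}\label{echart}
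(h_U\circ\pi_m)\,e^{\Phi_m}\quad\mbox{is regular on }\pi_m^{-1}(U).
\end{equation}
By Lemma \ref{lregular}, the ratios $h_U/h_V$ are regular. Hence the
analytic space $Z_m\times(\C/2\pi i\Z)$ becomes an algebraic
$\Gm$-torsor $P_m$ over $Z_m$, with fiber coordinate $h_Ue^z$ over
$U$.

The union $P$ of the $P_m$ is the group $\tilde E(\C)/2\pi i\Z$. We
check that its multiplication is algebraic. In charts $U,V$ of $Z_m$
and $U'$ of $Z_{m'}$, it multiplies the fiber coordinates together
with the holomorphic factor
$$\frac{h_{U'}(gg')\,e^{c(g,g')}}{h_U(g)\,h_V(g')}.$$
For $m'$ large, $\tilde\pi_m(s)\tilde\pi_m(s')=\tilde\pi_{m'}(s'')$
with $s''$ linear in $(s,s')$. Therefore
$$c(\pi_m(s),\pi_m(s'))=\Phi_{m'}(s'')-\Phi_m(s)-\Phi_m(s').$$
By (\ref{echart}), the pullback of the factor under
$\pi_m\times\pi_m$ is regular. By Lemma \ref{lregular}, the factor
itself is regular. The same argument applies to the inclusions
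$P_m\subset P_{m+1}$ and to inversion, since $\tilde\pi_m(s)$ and
$\tilde\pi_m(s)^{-1}$ are also values of later word maps at points
linear in $s$.

Thus $P$ is a central extension of $E$ by $\Gm$. The homomorphism
$\tilde E\to P$ is a local analytic isomorphism over each $Z_m$. It
therefore identifies the formal neighborhoods of the identity, and
with them the Lie algebras. Hence $P$ has level $\chi$.
\end{proof}

We also need to extract roots of central extensions.

\begin{lem}\label{lroot}
Let $n$ be a positive integer, and let $P$ be a central extension of
$E$ by $\Gm$ of level $n\chi$. Suppose that for every $m$ the Chern
class of $P_m=P|_{Z_m}$ takes values in $n\Z$ on $H_2(Z_m,\Z)$. Then
$\chi$ is the level of a central extension of $E$ by $\Gm$.
\end{lem}

\begin{proof}
Consider the class of the central circle in
$B=\varinjlim H_1(P_m,\Z)$. By the Gysin sequence, its order is
infinite or divisible by $n$. The group of roots of unity is
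divisible, so there is a homomorphism $\psi$ from $B$ to this group
which sends the central circle to $e^{2\pi i/n}$.

Let $F_m\to P_m$ be the flat $\C^\times$-bundle with monodromy $\psi$,
with a base point over the identity. Since $H_1(P_m,\Z)$ is finitely
generated, the monodromy is finite. By the Riemann existence theorem
\cite[XII.5.1]{SGA}, such bundles and the flat isomorphisms between
them are algebraic. Multiplication in $P$ induces addition on first
homology, and pointed flat isomorphisms are unique. Hence the
inclusions and group operations lift uniquely to the $F_m$ and satisfy
the group axioms. We obtain a central extension $F$ of $P$ by $\Gm$,
and the flat structure gives a decomposition of Lie algebras
$\Lie F=\Lie P\oplus\C$.

The kernel $K$ of $F\to E$ is the torus $(\Gm\times\Gm)/\mu_n$, where
the first factor is the $n$-fold cover of the central $\Gm$ of $P$. It
is a normal torus in an integral ind-group, hence central. As an
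extension of $E$ by $K$, the group $F$ has level $(n\chi,0)$. By the
choice of $\psi$, the torus $K$ has a character with differential
$(1/n,\pm1)$. The pushout along this character has level $\chi$.
\end{proof}

The following is the second main result.

\begin{thm}\label{tlevel}
Let $R$ be the coordinate ring of a smooth connected affine variety,
and let $\chi$ be a linear form on $\z$.
\begin{enumerate}
\item[(a)] $\chi$ is the level of a central extension of $E$ by $\Gm$
if and only if $\chi(df/f)\in\Z$ for all $f\in R^\times$.
\item[(b)] $\chi$ is the level of a central extension of $E$ by $\Ga$
if and only if $\chi(df/f)=0$ for all $f\in R^\times$.
\item[(c)] For a subspace $\fa\subset\z$, the central extension
$\hat\g_R/\fa$ of $\g\otimes R$ is the Lie algebra of a central
extension of $E$ if and only if $\fa\cap\Lambda_\C$ is spanned by
elements $df/f$ with $f\in R^\times$.
\end{enumerate}
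\end{thm}

\begin{proof}
We begin with necessity. Let $P$ be a central extension of $E$ by
$K=\Gm^k\times\fv$, of level $\phi$. Fix a long root $\alpha$. For
$f\in R^\times$, the elements $e_\alpha\otimes f$ and
$e_{-\alpha}\otimes f^{-1}$ generate a copy of $\mathfrak{sl}_2$,
which comes from a homomorphism $\varphi_f:SL_2\to E$. It lifts to
$P$, because $SL_2$ is semisimple and simply connected. The maps
$\varphi_f$ and $\varphi_1$ agree on the diagonal torus, so their
lifts differ there by a homomorphism $\Gm\to K$. In $\hat\g_R$ we have
$$[e_\alpha\otimes f,e_{-\alpha}\otimes f^{-1}]
-[e_\alpha\otimes1,e_{-\alpha}\otimes1]=df/f,$$
so the differential of this homomorphism is $\phi(df/f)$. Hence
$\phi(df/f)\in\Z^k\oplus0$. This gives necessity in (a) and (b). By
Lemma \ref{lh1} the elements $df/f$ form a lattice whose
complexification is $\Lambda_\C$. So the kernel of $\phi$ on
$\Lambda_\C$ is spanned by lattice elements, which gives necessity in
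(c).

Sufficiency in (b) follows from Proposition \ref{pvector}. For (a),
note that residues take integer values on the lattice, and that they
span the dual of $\Lambda_\C$. So we can write $\chi=\chi_0+\chi_1$,
where $\chi_0$ vanishes on $\Lambda_\C$ and $n\chi_1$ is an integer
combination of residues for some $n\ge1$. By Proposition \ref{pmult},
$\chi_0$ is a level.

Let $P$ be an extension of $\Gamma$ of level $n\chi_1$, as in
Proposition \ref{pres}. Let $\sigma\in H_2(Z_m,\Z)$. By Proposition
\ref{ptate} and Lemma \ref{lh1}, $2\pi i\,c_{Z_m}(\sigma)$ is the
class of some $df/f$. Then (\ref{echern}) gives
$$c_1(P|_{Z_m})(\sigma)=\pm n\chi_1(df/f)=\pm n\chi(df/f)\in n\Z.$$
By Lemma \ref{lroot}, $\chi_1$ is a level. The Baer sum has level
$\chi$.

Finally, suppose that $\fa$ satisfies the condition in (c). Then there
are linear forms on $\z$ which vanish on $\fa$, are integral on all
$df/f$, and form a basis of the dual of
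$\Lambda_\C/(\fa\cap\Lambda_\C)$. Apply (a) to each of them, and apply
Proposition \ref{pvector} to $\z\to\z/(\fa+\Lambda_\C)$. The fiber
product of these extensions has a surjective level with kernel $\fa$,
so its Lie algebra is $\hat\g_R/\fa$.
\end{proof}

Part (a) has a consequence that can be stated without groups. The
linear forms below are analogues of the weakly regular functions of
Kac and Peterson \cite{KP}.

\begin{coro}\label{cmodule}
Suppose that $\chi(df/f)\in\Z$ for all $f\in R^\times$. Then there is
a linear form $\tau$ on $U(\hat\g_R)$ with $\tau(1)=1$ and
$\tau(yz)=\chi(z)\tau(y)$ for $y\in U(\hat\g_R)$, $z\in\z$, which has
the following property. For any $y_1,\dots,y_n$ of the form
$e_\alpha\otimes f$ with $f\in R$,
$$\tau(y_1^{k_1}\cdots y_n^{k_n})=0\quad
\mbox{for all but finitely many }(k_1,\dots,k_n).$$
\end{coro}

\begin{proof}
Let $P$ be an extension of $E$ by $\Gm$ of level $\chi$. Let $M_\chi$
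be the space of regular functions on $P$ of weight one for the central
$\Gm$. Right translation makes it a $P(\C)$-module, and
differentiation makes it a $\hat\g_R$-module on which $\z$ acts by
$\chi$. Since the $P_m$ are affine, there is $v\in M_\chi$ with
$v(1)=1$. Put $\tau(y)=(yv)(1)$.

The one-parameter subgroup of $E$ with tangent $y_j$ has a unique
algebraic lift to $P$, because an extension of $\Ga$ by $\Gm$ splits
uniquely. By uniqueness, its tangent line is stable under the maximal
torus of $G$, so its tangent is the image of $y_j\in\hat\g_R$. Hence
$$\sum\tau(y_1^{k_1}\cdots y_n^{k_n})
\frac{s_1^{k_1}\cdots s_n^{k_n}}{k_1!\cdots k_n!}$$
is the Taylor series of the pullback of $v$ under a morphism
$\A^n\to P$. It is therefore a polynomial.
\end{proof}

We do not assert that root vectors act locally nilpotently on
$M_\chi$.

We finish with the elliptic affine Lie algebra $\hat\g_e$, for which
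$X$ is the curve $u^2=t^3-2\beta t^2+t$, $t\ne0$. The element $\bk$ is
the class of $dt/t$, and $\bk_\pm$ span the part of $\z$ that is odd
under $u\mapsto-u$ (see \cite{Br}). Following \cite{LS}, we record a
level by its values $(\ell,\ell_+,\ell_-)$ on these three elements.

\begin{thm}
Let $\beta^2\ne1$. Then $\hat\g_e$ is the Lie algebra of a central
extension of $E$ by $\Gm\times\Ga^2$. A central extension of $E$ by
$\Gm$ of level $(\ell,\ell_+,\ell_-)$ exists if and only if
$\ell\in\Z$. On the other hand, a central extension of $\Gamma$ by
$\Gm$ of this level exists if and only if $\ell\in2\Z$ and
$\ell_+=\ell_-=0$.
\end{thm}

\begin{proof}
The curve $\bar X$ has genus one, and $X$ has two punctures $p_0$ and
$p_\infty$. The divisor of $t$ is $2p_0-2p_\infty$, while
$p_0-p_\infty$ is not principal. Hence $R^\times=\C^\times t^{\Z}$ and
$\Lambda_\C=\C\bk$. The first two assertions follow from Theorems
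\ref{tlie} and \ref{tlevel}.

Both punctures are fixed by $u\mapsto-u$, so the residues there vanish
on $\bk_\pm$. On $\bk$ they take the values $2$ and $-2$. The last
assertion now follows from Theorem \ref{tno}.
\end{proof}

\end{document}
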